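\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newenvironment{mproof}{\begin{trivlist}\item[]{\em Proof: }}{\hfill$\Box$\end{trivlist}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\begin{document}
\begin{titlepage}
\vspace*{1cm}
\begin{center}
\Large\bf ON THE GROUPS WHICH ARISE AS OUTER AUTOMORPHISM GROUPS OF
TRIANGULAR UHF ALGEBRAS
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{1cm}

{\bf ABSTRACT}

For a triangular UHF algebra $A$ write $\Out_{isom}A$ for the group of
isometric automorphisms modulo the approximately inner ones. We show that the
topological groups of this form are exactly the closed subgroups of the group
of order automorphisms of the rationals. In particular a countable group
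occurs if and only if it is left orderable. All of these groups are realised
by triangular subalgebras of the CAR algebra, and isometric isomorphism of
such subalgebras is Borel complete. The proofs rest on the order-topological
structure of the fundamental relation.
\end{titlepage}

\section{Introduction}

Power [P1] computed the isometric outer automorphism groups of the alternation
limit algebras and found them to be free abelian. Ramsey [R] later proved that
the corresponding group of any triangular UHF algebra is torsion free. He also
took up the question of which groups can be obtained, and produced further
examples by tensoring embeddings. Torsion freeness seems to be the only
algebraic restriction found so far. Here we answer the question completely.

By a {\em triangular UHF algebra} we mean the closed direct limit $A$ of a
system
\[
T_{d_1}\to T_{d_2}\to T_{d_3}\to\dots
\]
of upper triangular matrix algebras, in which the embeddings are unital, are
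star-extendible, and send matrix units to sums of matrix units. The limit of
the full matrix algebras $M_{d_k}$ is the UHF algebra $C^*(A)$. Give the group
$\Aut_{isom}A$ of isometric automorphisms the topology of pointwise norm
convergence. Those of its elements which are pointwise limits of inner
automorphisms form a normal subgroup, and $\Out_{isom}A$ denotes the quotient
topological group. We shall see that it makes no difference whether the inner
automorphisms are implemented by invertibles or by unitaries.

Let $\Aut(\QQ,<)$ be the group of increasing bijections of $\QQ$, with the
pointwise stabilisers of finite sets as basic neighbourhoods of the identity.
A group is {\em left orderable} if it has a total order which is invariant
under left multiplication.

{\bf Theorem 1} (i) A topological group is isomorphic to $\Out_{isom}A$ for
some triangular UHF algebra $A$ if and only if it is isomorphic to a closed
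subgroup of $\Aut(\QQ,<)$. A countable group occurs if and only if it is left
orderable.

(ii) Let $B$ be a UHF algebra whose generalised integer is divisible by
$p^\infty$ for some prime $p$. Then each of the groups in (i) occurs for
$2^{\aleph_0}$ algebras $A$ with $C^*(A)\cong B$, no two of which are
isometrically isomorphic.

(iii) For such $B$, isometric isomorphism of the triangular UHF algebras with
$C^*(A)\cong B$ is Borel complete.

Thus the additive group $\QQ$ and the countable free groups all occur. On the
other hand the torsion free subgroups of finite index in $SL_3(\ZZ)$ are not
left orderable [W], and so they do not even embed in any $\Out_{isom}A$.

Part (iii) means that the equivalence relation in question, on the space of
direct systems, is Borel bireducible with isomorphism of countable graphs. In
particular it is not a Borel relation [FS]. This should be compared with the
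explicit classifications of special families in [B], [HP], [DH] and [P4]. For
general triangular AF algebras such complexity is already present among the
commutative ones [CG]. In (iii), however, the enveloping C*-algebra and the
diagonal are both fixed up to isomorphism.

The method comes from [P1]. There the closures of orbits in the fundamental
relation are used to single out the gap points, which every automorphism must
permute. This leads to a local description of the automorphism in coordinates,
as a change of scale, and the fact that compact open bisections are preserved
makes the description global. We use this idea twice. First we show that every
triangular UHF algebra has an intrinsic, totally ordered, countable set of
generalised gap points. This gives the necessity in (i), and is Theorem 2
below. The order which results is an intrinsic counterpart of the comparison
of ordered partitions by their first difference which Ramsey uses to exclude
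torsion.

Secondly, in Theorem 3, we find all the isomorphisms between certain twisted
lexicographic relations with a dense index set. The scaling constant of [P1]
is now replaced by an order isomorphism of index sets. (For the index set
$\ZZ$, with $p$ digits in each place, scaling by a power of $p$ is a
translation of the indices.) The untwisted relations and their algebras were
introduced and classified by Power in [P3] and [P4], and the twisting is in
the spirit of the refinement with twist algebra of [PPW]. We shall see that a
twist can record an arbitrary countable ordered structure.

\section{Proof of Theorem 1}

Let $A=\varinjlim T_{d_k}$, let $C=A\cap A^*$, and let $X$ be the Gelfand
space of $C$. Write $e^k_{ij}$ for the matrix units of $M_{d_k}$ and $X^k_i$
for the support of $e^k_{ii}$. The matrix unit $e^k_{ij}$ induces a
homeomorphism from $X^k_j$ to $X^k_i$, with graph
$E^k_{ij}\subseteq X^k_i\times X^k_j$. The union of all these graphs is an
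equivalence relation $\tilde R$, and they form a base of compact open sets for
a Hausdorff topology on it. The {\em fundamental relation} $R$ is the union of
the graphs with $i\le j$. It is a partial order on $X$ which orders each
$\tilde R$-class totally. The coordinate projections $\pi_\ell,\pi_r:R\to X$
are local homeomorphisms.

An isomorphism from $R$ to a second such relation $R'$ is a bijection
$\alpha:X\to X'$ for which $\alpha\times\alpha$ maps $R$ homeomorphically onto
$R'$. In this case $\alpha$ is a homeomorphism, and so is
$\alpha\times\alpha:\tilde R\to\tilde R'$. Let $\cK$ be the countable family
of compact open subsets of $R$. We topologise $\Aut R$ by taking the pointwise
stabilisers of the finite subsets of $\cK$ as basic neighbourhoods of the
identity. As in [P1], put $\cO(y)=\{x:(x,y)\in R\}$.

{\bf Lemma 1} Each nonempty clopen set $U\subseteq X$ contains exactly one
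point $g(U)$ which belongs to $\overline{\cO(y)}$ for every $y$ in $U$. The
set $X_*$ of all the points $g(U)$ is totally ordered by the relation
\[
x\preceq y \iff x\in\overline{\cO(y)}.
\]

\begin{mproof}
For large $k$ the set $U$ is a union of sets $X^k_i$. Let $i(k)$ be the least
index which appears. Suppose that $X^{k+1}_b\subseteq X^k_j\subseteq U$ with
$j>i(k)$. Then $e^k_{i(k),j}$ has a summand $e^{k+1}_{ab}$ with $a<b$ and
$X^{k+1}_a\subseteq X^k_{i(k)}$, and so $b\ne i(k+1)$. Hence the sets
$X^k_{i(k)}$ decrease, and they form a neighbourhood base at a point $x$ of
$U$. If $y\in U$ then each of these sets meets $\cO(y)$, so that
$x\in\overline{\cO(y)}$.

If $z\in\cO(x)$ and $z\neq x$, then for large $k$ we have
$(z,x)\in E^k_{i,i(k)}$ with $i<i(k)$, and so $z\notin U$. Since $U$ is open,
\begin{equation}\label{isolated}
\overline{\cO(x)}\cap U=\{x\}.
\end{equation}
This gives the uniqueness, and we put $g(U)=x$.

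Suppose that $x\preceq y\preceq z$, and let $V$ be an open neighbourhood of
$x$. The set $\pi_r(\pi_\ell^{-1}(V))$ is open and contains $y$, so it meets
$\cO(z)$. By the transitivity of $R$ the set $V$ also meets $\cO(z)$. Thus
$x\preceq z$.

Finally let $x=g(U)$ and $y=g(V)$ be distinct. By uniqueness $g(U\cup V)$ is
one of these two points, say $x$. Then $x\preceq y$, while (\ref{isolated}),
applied to $U\cup V$, shows that $y\not\preceq x$.
\end{mproof}

For an alternation algebra $X_*$ consists of the least point together with the
right hand members of the gap pairs of [P1].

{\bf Theorem 2} If $R$ is the fundamental relation of a triangular UHF algebra
then the topological group $\Aut R$ is isomorphic to a closed subgroup of
$\Aut(\QQ,<)$.

\begin{mproof}
Let $Y=\{(x,y)\in R:y\in X_*\}$. Order $Y$ totally by comparing the right
coordinates by $\preceq$ and, when these agree, the left coordinates by $R$.
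Let $W$ be a nonempty member of $\cK$. Then $\pi_r(W)$ is clopen,
$g(\pi_r(W))$ is the least point of $X_*\cap\pi_r(W)$, and only finitely many
pairs in $W$ have this right coordinate. Thus $W\cap Y$ has a least element.

For distinct $U,V$ in $\cK$ write $U<V$ if the least element of
$(U\triangle V)\cap Y$ lies in $V$. Exactly one of $U<V$ and $V<U$ holds.
Suppose that $U<V$ and $V<W$, with least differences $a$ and $b$ respectively.
Then $a\in V$ and $b\notin V$, so $a\neq b$. The smaller of $a$ and $b$ is the
least element of $(U\triangle W)\cap Y$, and it lies in $W$. So $\cK$ is
totally ordered. This order has been defined in terms of the topological
relation alone, and therefore $\Aut R$ is a topological subgroup of
$\Aut(\cK,<)$.

To see that this subgroup is closed, identify $X$ with the diagonal of $R$, so
that $\pi_\ell$ and $\pi_r$ become maps from $\cK$ to $\cK$. We claim that
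every isomorphism of structures
\[
(\cK,\subseteq,\pi_\ell,\pi_r)\to(\cK',\subseteq,\pi_\ell,\pi_r)
\]
comes from an isomorphism of $R$ with $R'$. By Stone duality it is induced by
a homeomorphism $h:R\to R'$. The diagonal is the largest set of the form
$\pi_\ell(W)$, so $h$ restricts to a homeomorphism $\alpha:X\to X'$. Now let
$W$ shrink to a point in the identities
$\pi_\ell(h(W))=\alpha(\pi_\ell(W))$ and $\pi_r(h(W))=\alpha(\pi_r(W))$. This
gives $h=\alpha\times\alpha$, as claimed. Thus $\Aut R$ is the automorphism
group of a structure on $\cK$, and so it is closed.

The lexicographic product $\cK\times\QQ$ is order isomorphic to $\QQ$, and the
action on the first factor identifies $\Aut(\cK,<)$ with a closed subgroup of
$\Aut(\cK\times\QQ,<)$.
\end{mproof}

We turn to the construction of examples. Let $\Omega$ be a countable dense
linear order without endpoints, and let $n_\omega\ge2$ be integers, for
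$\omega$ in $\Omega$. Form the compact group
\[
X=\prod_{\omega\in\Omega}\ZZ/n_\omega\ZZ ,
\]
and order the digits in each place by $0<1<\dots<n_\omega-1$. Write
$\delta_\omega$ for the point with $1$ in place $\omega$ and $0$ elsewhere. A
{\em twist} is a family of points $v_\omega$ of $X$ such that
\[
n_\omega v_\omega=0,\qquad (v_\omega)_\omega=1,\qquad
(v_\omega)_\eta=0\ \mbox{ for }\eta<\omega .
\]
For $F\subseteq\Omega$ let $\Gamma_F$ be the subgroup generated by the
$v_\omega$ with $\omega\in F$, and let $\Gamma=\Gamma_\Omega$. A finite sum
$\sum k_\omega v_\omega$, with coefficients $k_\omega\in\ZZ/n_\omega\ZZ$ which
are not all zero, has a first nonzero coordinate. It occurs at the least
$\omega$ with $k_\omega\neq0$. It follows by counting that, for finite $F$,
\begin{equation}\label{bij}
\mbox{the restriction map }\ \Gamma_F\to
X_F=\prod_{\omega\in F}\ZZ/n_\omega\ZZ\ \mbox{ is bijective.}
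\end{equation}
In particular $\Gamma$ is dense in $X$.

Distinct points $x,y$ of the same coset of $\Gamma$ have a first place of
disagreement, which we denote by $\lambda(x,y)$. So each coset is ordered
lexicographically. Let $\tilde R$ be the set of pairs $(x,x+\gamma)$, with the
topology of $X\times\Gamma$ for discrete $\Gamma$, and let $R(\Omega,n,v)$ be
the set of pairs $(x,y)$ in $\tilde R$ with $x\le y$. The choice
$v_\omega=\delta_\omega$ gives the relations of [P4] for this index set.

The relation $R(\Omega,n,v)$ is the fundamental relation of a triangular UHF
algebra. Indeed, for finite $F$ let $M_F$ be the matrix algebra indexed by the
lexicographically ordered set $X_F$. Given $w,w'$ in $X_F$, let $\gamma$ be
the element of $\Gamma_F$ with $\gamma|F=w'-w$. For a finite set
$F'\supseteq F$ define
\begin{equation}\label{embed}
e_{w,w'}\mapsto\sum_{u\in X_{F'},\ u|F=w} e_{u,\,u+\gamma|F'} .
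\end{equation}
These maps are compatible unital star homomorphisms $M_F\to M_{F'}$. They
preserve upper triangularity, because the first nonzero coordinate of a
nonzero element of $\Gamma_F$ lies in $F$. Take the limit of the upper
triangular subalgebras along finite sets $F_1\subseteq F_2\subseteq\dots$ with
union $\Omega$. The Gelfand space of the diagonal is $X$, and the graph of
$e_{w,w'}$ is
\[
E_{w,w'}=\{(x,x+\gamma):x|F=w\}.
\]
So the fundamental relation is $R(\Omega,n,v)$. The generalised integer of the
enveloping UHF algebra is $\prod n_\omega$.

If $\sigma:\Omega\to\Omega'$ is an order isomorphism with
$n'_{\sigma(\omega)}=n_\omega$ for all $\omega$, define $\sigma_*:X\to X'$ by
$(\sigma_*x)_{\sigma(\omega)}=x_\omega$.

{\bf Theorem 3} The isomorphisms from $R(\Omega,n,v)$ to $R(\Omega',n',v')$
are precisely those maps $\sigma_*$ for which $\sigma_*(\Gamma)=\Gamma'$.

\begin{mproof}
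Such maps are plainly isomorphisms. Conversely, let $\alpha$ be an
isomorphism.

Call $x$ {\em generic} if every point of $x+\Gamma$ takes both of the values
$0$ and $1$ on every nonempty open interval of $\Omega$. The generic points
form a dense $G_\delta$. So the set $X_1$ of generic points with generic image
under $\alpha$ is a dense $G_\delta$, and it is a union of cosets of $\Gamma$.

For distinct $x,y$ in one coset let $J(x,y)$ be the closure of the set of
points of that coset which lie between $x$ and $y$, endpoints included. We
claim that if $x$ is generic, $x<y$, and $\omega=\lambda(x,y)$, then
\begin{equation}\label{interval}
J(x,y)=\{z\in X: z_\eta=x_\eta\mbox{ for all }\eta<\omega,\ \
x_\omega\le z_\omega\le y_\omega\}.
\end{equation}
The right hand side is closed and contains the order interval. For the other
inclusion take $z$ in the right hand side and a nonempty finite set $F$ of
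indices greater than $\omega$. It is enough to find a point $u$ of the order
interval which agrees with $z$ on $F\cup\{\omega\}$. If
$x_\omega<z_\omega<y_\omega$ then (\ref{bij}) provides one in
$x+\Gamma_{F\cup\{\omega\}}$. If $z_\omega=x_\omega$, choose $\eta$ with
$\omega<\eta<\min F$ and $x_\eta=0$, and choose $u$ in
$x+\Gamma_{F\cup\{\eta\}}$ with $u_\eta=1$ and $u|F=z|F$. Then $x<u<y$. If
$z_\omega=y_\omega$, choose $\eta$ in the same interval with $y_\eta=1$, and
choose $u$ in $y+\Gamma_{F\cup\{\eta\}}$ with $u_\eta=0$ and $u|F=z|F$. Again
$x<u<y$, and the claim is proved.

These closures determine the order of the indices. Let $x$ be generic and let
$y,z$ be points of $x+\Gamma$ other than $x$. Then
\begin{equation}\label{levels}
\lambda(x,z)\le\lambda(x,y)\iff
J(x,z)\mbox{ contains a neighbourhood of $x$ in }J(x,y).
\end{equation}
To see this let $\omega=\lambda(x,y)$, and let $N$ be the set of points of $X$
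which agree with $x$ in all places up to and including $\omega$. By
(\ref{interval}), $N$ is a neighbourhood of $x$ in $J(x,y)$, and
$N\subseteq J(x,z)$ if $\lambda(x,z)\le\omega$. If $\lambda(x,z)>\omega$ then
there are infinitely many $\eta$ with $\omega<\eta<\lambda(x,z)$. The
corresponding points $x+\delta_\eta$ lie in $N\setminus J(x,z)$ and accumulate
at $x$.

The right hand condition in (\ref{levels}) is preserved by $\alpha$ and by its
inverse. Also $\lambda(x,\cdot)$ takes every value in $\Omega$, and likewise
in $\Omega'$. Hence for each $x$ in $X_1$ there is an order isomorphism
$\sigma_x:\Omega\to\Omega'$ such that
\[
\lambda(\alpha(x),\alpha(y))=\sigma_x(\lambda(x,y))
\qquad(y\in x+\Gamma,\ y\ne x).
\]
If $\lambda(x,y)=\omega$ then $\sigma_x(\omega)=\sigma_y(\omega)$, since
$\lambda$ is symmetric. If $\lambda(x,y)>\omega$ then both $x$ and $y$ first
differ from $x+v_\omega$ at $\omega$, and we reach the same conclusion. Thus
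\begin{equation}\label{same}
\sigma_x(\omega)=\sigma_y(\omega)\quad\mbox{whenever }\lambda(x,y)\ge\omega .
\end{equation}

We can now read off the coordinates of $\alpha(x)$ for $x$ in $X_1$. Any two
of the $n_\omega$ points $x+jv_\omega$ first differ at $\omega$. By
(\ref{same}), any two of their images first differ at
$\eta=\sigma_x(\omega)$. So $n_\omega\le n'_\eta$, and the same argument for
$\alpha^{-1}$ gives equality. Among these points $x$ has exactly $x_\omega$
predecessors, and among the images $\alpha(x)$ has exactly $\alpha(x)_\eta$
predecessors. Therefore $\alpha(x)_\eta=x_\omega$.

Next we pass from $X_1$ to $X$. Since $\alpha\times\alpha$ is continuous on
$\tilde R$, the function $x\mapsto\alpha(x+\gamma)-\alpha(x)$ is locally
constant on $X$ for each $\gamma$ in $\Gamma$. Consequently
\[
s_\omega(x)=\lambda(\alpha(x),\alpha(x+v_\omega))
\]
is a locally constant function on $X$, and it equals $\sigma_x(\omega)$ on
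$X_1$. As $X_1$ is dense we obtain
\begin{equation}\label{digits}
n'_{s_\omega(x)}=n_\omega,\qquad\alpha(x)_{s_\omega(x)}=x_\omega
\qquad(x\in X).
\end{equation}
In the same way (\ref{same}) shows that $s_\omega$ is invariant under
translation by $\Gamma_{\{\eta:\eta\ge\omega\}}$. By (\ref{bij}) the closure
of this group contains $\delta_\theta$ for every $\theta\ge\omega$, and so
\begin{equation}\label{flip}
s_\omega(x+\delta_\theta)=s_\omega(x)\qquad(x\in X,\ \theta\ge\omega).
\end{equation}

It remains to show that the functions $s_\omega$ are constant. Fix $x$ in
$X_1$ and $\gamma$ in $\Gamma$. There are a finite set $F\subseteq\Omega$ and
an element $\gamma'$ of $\Gamma'$ such that
\begin{equation}\label{local}
\alpha(u+\gamma)=\alpha(u)+\gamma'\quad\mbox{whenever }u|F=x|F .
\end{equation}
Suppose that the order automorphism $\tau=\sigma_{x+\gamma}^{-1}\sigma_x$ of
$\Omega$ is not the identity. Then it moves infinitely many points, and we can
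choose $\omega$ so that $\omega$ and $\omega'=\tau(\omega)$ are distinct and
lie outside $F$. Put
\[
\eta=\sigma_x(\omega)=\sigma_{x+\gamma}(\omega'),\qquad
\theta=\max\{\omega,\omega'\}.
\]
Let $u$ be either $x$ or $x+\delta_\theta$. By (\ref{flip}) we have
$s_\omega(u)=\eta=s_{\omega'}(u+\gamma)$. By (\ref{digits}) we have
$n_\omega=n'_\eta=n_{\omega'}$, and the $\eta$ coordinate of (\ref{local})
reads
\[
u_{\omega'}+\gamma_{\omega'}\equiv u_\omega+\gamma'_\eta\pmod{n_\omega}.
\]
But in passing from $x$ to $x+\delta_\theta$ exactly one of $u_\omega$ and
$u_{\omega'}$ is changed, so the congruence cannot hold for both points. This
contradiction shows that $\sigma_{x+\gamma}=\sigma_x$.

Each $s_\omega$ is therefore constant on the dense set $x+\Gamma$, and hence
on $X$. Now (\ref{digits}) says that $\alpha=\sigma_*$, where
$\sigma=\sigma_x$. Since $\alpha$ maps cosets onto cosets and $\alpha(0)=0$,
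we have $\sigma_*(\Gamma)=\Gamma'$.
\end{mproof}

We now choose the twist. Fix $B$ and $p$ as in Theorem 1 (ii), and write the
generalised integer of $B$ as $r=r_1r_2\dots$ with each $r_j\ge2$. By a
{\em coloured order} $(L,\kappa)$ we mean a countably infinite linear order
$L$ together with a function $\kappa$ from the set $\Theta$ of finite subsets
of $L$ to the positive integers. An isomorphism of coloured orders is an
increasing bijection $f$ with $\kappa'(f(t))=\kappa(t)$ for all $t$ in
$\Theta$.

Order $\Theta$ first by cardinality, and order sets of equal cardinality
lexicographically as increasing tuples. Let $\Omega=\Theta\times\QQ$, with the
lexicographic order. Put $n_\omega=r_j$ if $\omega=(\emptyset,-j)$ for some
$j=1,2,\dots$, and put $n_\omega=p$ otherwise. Then
$\prod n_\omega=p^\infty r=r$.

For each $k\ge1$ fix an enumeration $q^k_0,q^k_1,\dots$ of
$\QQ\setminus\ZZ$, without repetitions, in which $k$ is the least $i$ with
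$q^k_i<q^k_0$. The indices
\[
[t,i]=(t,q^{\kappa(t)}_i)\qquad(t\in\Theta,\ i\ge0)
\]
will be called {\em marked}. They are dense in $\Omega$, and the unmarked
indices are those in $\Theta\times\ZZ$. Let $D_i$ be the set of positive
multiples of $2^i$, and define the following infinite sets of unmarked
indices:
\[
S(t,0)=\{(t',q): t'\supseteq t,\ q\in D_0\},\qquad
S(t,i)=\{t\}\times D_i\quad(i\ge1).
\]
All but finitely many members of $S(t,i)$ are greater than $[t,i]$. Let
$v_{[t,i]}$ be the indicator function of the set
\[
\{[t,i]\}\cup\{\eta\in S(t,i):\eta>[t,i]\},
\]
and let $v_\omega=\delta_\omega$ for unmarked $\omega$. Since $n_\eta=p$
throughout the support of $v_{[t,i]}$, this is a twist. Write $R(L,\kappa)$
for the resulting relation and $A(L,\kappa)$ for its algebra, so that
$C^*(A(L,\kappa))\cong B$.

{\bf Lemma 2} For an isomorphism $f:(L,\kappa)\to(L',\kappa')$ put
$\hat f(t,q)=(f(t),q)$. Then $f\mapsto\hat f_*$ is a bijection onto the set of
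isomorphisms from $R(L,\kappa)$ to $R(L',\kappa')$. Moreover $\Aut(L,\kappa)$
and $\Aut R(L,\kappa)$ are isomorphic as topological groups.

\begin{mproof}
The map $\hat f_*$ sends $v_\omega$ to $v'_{\hat f(\omega)}$, so it is an
isomorphism, and it clearly determines $f$. By Theorem 3 an arbitrary
isomorphism has the form $\sigma_*$ with $\sigma_*(\Gamma)=\Gamma'$. We must
show that $\sigma=\hat f$ for some $f$.

The coordinate of $\sum k_\omega v_\omega$ at a marked index $\omega$ is
$k_\omega$. Hence an element of $\Gamma$ whose only nonzero marked coordinate
is a $1$ at $[t,i]$ differs from $v_{[t,i]}$ in only finitely many places. In
particular it has infinite support. So $\omega$ is unmarked if and only if
$\delta_\omega\in\Gamma$, and $\sigma$ maps the marked indices onto the marked
indices. Now apply the same observation to the element $\sigma_*(v_{[t,i]})$
of $\Gamma'$. It shows that if $\sigma[t,i]=[t',i']$ then $\sigma(S(t,i))$ and
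$S(t',i')$ differ by a finite set.

Write $[t,i]\sqsubseteq[s,j]$ if $S(t,i)\setminus S(s,j)$ is finite. We have
shown that $\sigma$ and its inverse preserve this relation. From the
definitions,
\[
[t,i]\sqsubseteq[s,j]\iff
(j=0\mbox{ and }s\subseteq t)\ \mbox{ or }\ (s=t\mbox{ and }j\le i).
\]
In this partial order the indices $[s,0]$ are exactly those which have two
incomparable elements below them. So $\sigma[t,0]=[\phi(t),0]$, where
$\phi:\Theta\to\Theta'$ is an isomorphism for inclusion. Considering
singletons, we see that $\phi(t)=f(t)$ for a bijection $f:L\to L'$. For
$i\ge1$ the index $[t,0]$ is the $\sqsubseteq$-least index of the form $[s,0]$
above $[t,i]$. Hence $\sigma$ maps the chain
$[t,1]\sqsupset[t,2]\sqsupset\dots$ onto the corresponding chain for $f(t)$,
and therefore
\[
\sigma[t,i]=[f(t),i]\qquad(t\in\Theta,\ i\ge0).
\]

Now use the fact that $\sigma$ is increasing for the linear orders. Taking $t$
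to be a singleton shows that $f$ is increasing. Also $\kappa(t)$ is the least
$i$ with $[t,i]<[t,0]$, and so $\kappa'(f(t))=\kappa(t)$. Thus $f$ is an
isomorphism of coloured orders. The order isomorphisms $\sigma$ and $\hat f$
agree on the dense set of marked indices, and so they are equal.

It remains to compare the topologies. A member of $\cK$ is a union of sets
$E_{w,w'}$, with $w,w'$ in $X_F$ for some finite $F$. It is fixed by
$\hat f_*$ if $\hat f$ fixes $F$ pointwise, and this is so if $f$ fixes a
suitable finite subset of $L$ pointwise. In the other direction let $l\in L$
and $\omega=(\{l\},0)$. If $\hat f_*$ fixes the clopen set
$\{x:x_\omega=0\}$ then $f(l)=l$.
\end{mproof}

To return to the algebras we use the following standard facts, for which see
[P2, Chapters 5 and 7] and [PPW]. The elements of a triangular UHF algebra $A$
may be viewed as continuous functions on $R$, with the matrix units as the
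indicator functions of their graphs, and the norm dominates the supremum norm.

(a) A partial isometry in $A$ which normalises $C$ is the product of a unitary
in $C$ and a partial isometry which is a finite sum of matrix units.

(b) An isometric isomorphism $\beta:A\to A'$ maps $C$ onto $C'$ and preserves
the normalising partial isometries. The induced homeomorphism $\alpha:X\to X'$
is an isomorphism of $R$ with $R'$, and $\alpha\times\alpha$ carries the
support of a normalising partial isometry $w$ to that of $\beta(w)$.

(c) An isomorphism $\alpha$ of $R$ with $R'$ induces the isometric isomorphism
$a\mapsto a\circ(\alpha\times\alpha)^{-1}$ of $A$ with $A'$.

Apart from the topologies, the next lemma is in [P1] for alternation algebras
and is essentially in [R] in general.

{\bf Lemma 3} The map $\beta\mapsto\alpha$ of (b) induces an isomorphism of
topological groups from $\Out_{isom}A$ to $\Aut R$.

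\begin{mproof}
By (a), normalising partial isometries with different supports are at distance
at least $1$. Since each member of $\cK$ is a finite union of supports of
matrix units, the homomorphism $\beta\mapsto\alpha$ is continuous. It has the
section given by (c). This section is continuous, because the image of each
matrix unit depends on $\alpha$ in a locally constant way. So
$\beta\mapsto\alpha$ is a quotient map, and its kernel consists of the
automorphisms which fix $C$ pointwise.

Suppose that $\beta(a)=\lim b_kab_k^{-1}$ for all $a$, with $b_k$ invertible
in $A$. The diagonal expectation $P:A\to C$ is a continuous homomorphism onto
a commutative algebra. Hence $\beta(c)=P(\beta(c))=c$ for $c$ in $C$.

Conversely let $\beta$ be in the kernel, and let $e_{ij}$ be the matrix units
of $T_{d_k}$. By (a) and (b), $\beta(e_{1j})=e_{1j}c_j$, where $c_j\in C$,
$c_j^*c_j=e_{jj}$ and $c_1=e_{11}$. Then $u=\sum c_j$ is a unitary in $C$ with
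$\beta(e_{1j})=u^*e_{1j}u$. For $i\le j$ the identity
$\beta(e_{1i})\beta(e_{ij})=\beta(e_{1j})$ gives
\[
\beta(e_{ij})=\beta(e_{1i})^*\beta(e_{1j})=u^*e_{ij}u .
\]
As $k$ is arbitrary, $\beta$ is a pointwise limit of inner automorphisms
implemented by unitaries.
\end{mproof}

We can now complete the proof of Theorem 1. The necessity of the condition in
(i) follows from Theorem 2 and Lemma 3. For its sufficiency, and for (ii), let
$G$ be a closed subgroup of $\Aut(\QQ,<)$. Take $L=\QQ$, and choose $\kappa$
so that two finite sets have the same colour exactly when they lie in the same
$G$-orbit. Clearly $G\subseteq\Aut(L,\kappa)$. If $f\in\Aut(L,\kappa)$ and $t$
is finite, then $f(t)=h(t)$ for some $h$ in $G$, and $f|t=h|t$ since both maps
are increasing. As $G$ is closed, $f$ belongs to $G$. Lemmas 2 and 3 now give
\[
\Out_{isom}A(L,\kappa)\cong\Aut R(L,\kappa)\cong G .
\]
There are infinitely many orbits of finite sets, so the range of $\kappa$ may
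be any infinite set of positive integers. By (b) and Lemma 2, different ranges
give algebras which are not isometrically isomorphic.

For the last assertion of (i), note that $\Aut(\QQ,<)$ is left ordered by
enumerating $\QQ$ and comparing two maps at the first rational where they
differ. Conversely a countable left ordered group $G$ acts freely, by order
automorphisms, on the lexicographic product $G\times\QQ\cong\QQ$. It is
therefore a discrete, and hence closed, subgroup of $\Aut(\QQ,<)$.

In (iii) a direct system is a sequence of finite combinatorial objects, and
the systems with generalised integer $r$ form a standard Borel space. By (b),
(c) and the proof of Theorem 2, the countable structure
$(\cK,\subseteq,\pi_\ell,\pi_r)$ is a complete invariant for isometric
isomorphism. It depends on the system in a Borel manner, since its elements
are coded by finite sets of matrix units and its relations are decided at a
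finite stage. So isometric isomorphism is Borel reducible to isomorphism of
countable structures.

In the other direction, let $L$ range over the linear orders on $\NN$ and take
$\kappa=1$. The underlying set of $\Omega$, the integers $n_\omega$ and the
points $v_\omega$ do not depend on $L$. Fix the finite sets $F_k$ once and for
all. The $k$th embedding (\ref{embed}) then depends only on a finite part of
$L$, and so the system for $A(L,1)$ depends continuously on $L$. By (b), (c)
and Lemma 2, $A(L,1)$ and $A(L',1)$ are isometrically isomorphic if and only
if $L\cong L'$. Isomorphism of countable linear orders is Borel complete, by a
theorem of Friedman and Stanley [FS], and (iii) follows.

{\bf Remark 1.} The algebras $A(L,\kappa)$ are semisimple. By Donsig's
criterion [D] it is enough to check that $eAe\neq0$ for each matrix unit
$e=e_{w,w'}$ in $A$, where $w,w'\in X_F$. Choose $\eta<\min F$, and let $e'$
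be the upper triangular matrix unit of $M_{\{\eta\}\cup F}$ with row index
$(0,w')$ and column index $(1,w)$. Then $ee'e\ne0$.

{\bf Remark 2.} In the diagonal order of [PPW] a projection $e$ of $C$
precedes a projection $e'$ if some normalising partial isometry in $A$ has
final projection $e$ and initial projection $e'$. By (a) this is decided in
the finite dimensional algebras. It therefore depends only on the ordered sets
$X_F$ and on the restrictions of the maps (\ref{embed}) to the diagonals, and
these do not involve the twist. For fixed $B$, $p$ and $(r_j)$ the pairs
$(\Omega,n)$ used above are all isomorphic. Thus all the groups in Theorem 1,
and the full complexity of the isomorphism problem, are found among algebras
with one and the same diagonal order.

{\bf Remark 3.} Theorem 2 holds whatever the enveloping UHF algebra may be,
but the examples need one prime to occur infinitely often. We have not
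determined which groups occur inside a given UHF algebra in which every prime
has finite multiplicity. By [P1] the alternation subalgebras of such an
algebra give only the trivial group.

\vspace{1cm}

{\bf References}

[B] \quad R.L. Baker, Triangular UHF algebras, J. Funct. Anal., 91 (1990),
182--212.

[CG] \quad R. Camerlo and S. Gao, The completeness of the isomorphism relation
for countable Boolean algebras, Trans. Amer. Math. Soc., 353 (2001), 491--518.

[D] \quad A.P. Donsig, Semisimple triangular AF algebras, J. Funct. Anal., 111
(1993), 323--349.

[DH] \quad A.P. Donsig and A. Hopenwasser, Order preservation in limit
algebras, J. Funct. Anal., 133 (1995), 342--394.

[FS] \quad H. Friedman and L. Stanley, A Borel reducibility theory for classes
of countable structures, J. Symbolic Logic, 54 (1989), 894--914.

[HP] \quad A. Hopenwasser and S.C. Power, Classification of limits of
triangular matrix algebras, Proc. Edinburgh Math. Soc., 36 (1993), 107--121.

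[PPW] \quad J.R. Peters, Y.T. Poon and B.H. Wagner, Triangular AF algebras,
J. Operator Theory, 23 (1990), 81--114.

[P1] \quad S.C. Power, On the outer automorphism groups of triangular
alternation limit algebras, arXiv:funct-an/9302003, 1993.

[P2] \quad S.C. Power, Limit Algebras: An Introduction to Subalgebras of
C*-algebras, Pitman Research Notes in Mathematics 278, Longman, 1992.

[P3] \quad S.C. Power, Infinite lexicographic products of triangular algebras,
arXiv:funct-an/9406001, 1994.

[P4] \quad S.C. Power, Lexicographic semigroupoids, arXiv:funct-an/9406002,
1994.

[R] \quad C. Ramsey, Automorphisms and dilation theory of triangular UHF
algebras, arXiv:1301.0370, 2013.

[W] \quad D. Witte, Arithmetic groups of higher $\QQ$-rank cannot act on
$1$-manifolds, Proc. Amer. Math. Soc., 122 (1994), 333--340.

\end{document}
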